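\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\usepackage{tcolorbox}
\numberwithin{equation}{section}
\newtcolorbox{stm}[1]{colback=white,colframe=black,colbacktitle=white,coltitle=black,boxrule=0.5pt,title={#1}}
\def\d{{\rm d}}
\def\by{\bm{y}}
\def\ve{\varepsilon}
\def\qed{\hfill$\Box$}

\title{Averaged Null Energy Conditions on Achronal Light Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformally invariant averaged null energy condition (CANEC) is known for holographic theories on special curved backgrounds, and for general conformal field theories (CFTs) on conformal images of Minkowski spacetime. In this article we derive it for three-dimensional CFTs on arbitrary globally hyperbolic spacetimes, along every achronal null geodesic with conjugate endpoints. Neither holography nor symmetry is used. We assume the usual regularized properties of entanglement entropy, and that stress tensor correlators approach their vacuum form in the light-cone limit. The main step shows, in any dimension and for interacting theories, that the averaged null energy condition persists when defects, boundaries or curvature are placed away from an achronal ray. We also show that in four or more dimensions no bound depending only on the local geometry can hold on all such rays.
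\end{abstract}

\section{Introduction}\label{sec:1}

Energy conditions tell us which spacetimes matter can support. Quantum fields violate all the pointwise conditions, so one looks for averaged ones. The most robust of these is the averaged null energy condition (ANEC). In Minkowski spacetime it has been derived from holography~\cite{KW}, from the monotonicity of relative entropy~\cite{FLPW} and from causality~\cite{HKT}. On a curved spacetime it can fail, even on a null geodesic that is achronal~\cite{Visser,UO}.

For conformal field theories, Iizuka, Ishibashi and Maeda~\cite{IIM1,IIM2} proposed a replacement. Let $\gamma$ be an achronal null geodesic with affine tangent $k^\mu$ that joins two conjugate points in $d$ dimensions. Let $\eta$ be the magnitude of the Jacobi field vanishing at both ends. Their weighted ANEC, or CANEC, is
\begin{equation}\label{CANEC}
 \int_{\lambda_-}^{\lambda_+}\d\lambda\,\eta^d\,\langle T_{\mu\nu}\rangle k^\mu k^\nu\geqslant C\,,
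\end{equation}
with $C=0$ for odd $d$. They obtained it for holographic theories on highly symmetric backgrounds, by excluding shortcuts through the bulk. It is the last result presented in the review of Iizuka, Ishibashi, Maeda, Nakayama and Nishioka~\cite{Review}, which also asks whether the ANEC survives in the presence of defects.

Several extensions are known. Rosso~\cite{Rosso1} derived \eqref{CANEC} for general CFTs on the static Einstein universe, and proved the ANEC on (anti-)de Sitter spacetime and extremal horizons~\cite{Rosso2}. Stoffels~\cite{Stoffels} treated Weyl transforms of Minkowski spacetime and extended the holographic argument in $d=3$. Jensen~\cite{Jensen} argued for the ANEC on rays parallel to a planar defect, assuming a local modular Hamiltonian for the defect vacuum. Without symmetry, the field-theoretic results concern free fields. Fewster, Olum and Pfenning~\cite{FOP} treated a ray with a flat neighborhood, and Kontou and Olum~\cite{KO} allowed weak curvature obeying the null convergence condition. See~\cite{Fliss} for a recent survey.

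Our aim is to remove the need for holography, free fields and symmetry. We obtain four results.
\begin{enumerate}
\item[(i)] The ANEC holds in any quantum field theory on a ray that stays clear of the defects and boundaries, whatever their shape (Theorem 3.2.1).
\item[(ii)] The CANEC holds for any CFT in any $d\geqslant3$, with the optimal $C$, if the metric is conformally flat in some neighborhood of $\gamma$ (Theorem 3.3.1).
\item[(iii)] In $d=3$ the CANEC holds with no condition on the curvature (Theorem 4.1.2). This is the main result.
\item[(iv)] For $d\geqslant4$, no $C$ determined by the geometry along $\gamma$ works for all achronal rays (Proposition 5.1.1).
\end{enumerate}
The derivations are at the level of rigor of the entropic arguments in Sec.~3 of~\cite{Review}. Result (iii) needs one further assumption, on the light-cone limit of correlators, which we state in Sec.~\ref{sec:41} and do not derive for interacting theories.

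The idea of comparing a past horizon with a future horizon through weak monotonicity is due to Wall~\cite{Wall}. He used it to deduce the ANEC on stationary horizons from the generalized second law. We combine it with the null-plane modular Hamiltonians and Markov property of Casini, Test\'e and Torroba~\cite{CTT}, applied to two thin regions around the two halves of the ray. To reach (iii), we then make the metric conformally flat near the ray without losing achronality, and show that this does not change the weighted energy in the limit.

In Sec.~\ref{sec:2} we collect the geometric facts and the assumptions. In Sec.~\ref{sec:3} we derive (i) and (ii), and in Sec.~\ref{sec:4} we derive (iii). The counterexamples (iv) are in Sec.~\ref{sec:5}, and Sec.~\ref{sec:6} contains a summary and open problems.

\section{Energy conditions and achronality}\label{sec:2}

We take $d\geqslant3$ and follow the curvature conventions of~\cite{Review}. The spacetime $(M,g)$ is globally hyperbolic. In Sec.~\ref{sec:3} it may also have timelike boundaries.

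\subsection{Achronal null segments}

Let $\gamma$ be an achronal null geodesic from $p=\gamma(\lambda_-)$ to $q=\gamma(\lambda_+)$ in the interior of $M$. Achronality is equivalent to
\begin{equation}\label{achronal}
 I^+(p)\cap I^-(q)=\emptyset\,.
\end{equation}
No two points of $\gamma$ are conjugate, except possibly $p$ and $q$~\cite{HE}.

\begin{stm}{Lemma 2.1.1 (Thin diamonds)}
Let $\sigma$ be a proper closed subsegment of $\gamma$ from $z_1$ to $z_2$, and let $U$ be a neighborhood of $\sigma$. Then $J^+(z_1')\cap J^-(z_2')\subset U$ whenever $z_i'$ is close enough to $z_i$.
\end{stm}

Suppose that a causal curve other than $\sigma$ joins $z_1$ to $z_2$. Adding the rest of $\gamma$ to it gives a causal curve from $p$ to $q$ that is not an unbroken null geodesic. Then $q\in I^+(p)$, contrary to achronality. Hence $J^+(z_1)\cap J^-(z_2)=\sigma$. The claim follows because causal diamonds are compact and the causal relation is closed. \qed

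\medskip
In particular, near $\gamma\setminus\{q\}$ the boundary $N_p:=\partial I^+(p)$ is the image of the future null cone under $\exp_p$. The same holds for $N_q:=\partial I^-(q)$ near $\gamma\setminus\{p\}$, with the past null cone at $q$.

\subsection{Quantum fields and null cuts}

We make two assumptions throughout.

\begin{stm}{Assumption 2.2.1 (Local covariance)}
The theory is unitary. Observables in spacelike separated regions commute, and a neighborhood of a Cauchy surface determines its domain of dependence. Causally convex regions that are isometric and free of defects carry the same observables and stress tensor~\cite{BFV}. For a CFT the same is true of conformally isometric regions, up to the Weyl anomaly. In the states considered, $\langle T_{\mu\nu}\rangle$ is smooth away from the defects.
\end{stm}

\begin{stm}{Assumption 2.2.2 (Regularized entropy)}
With a local ultraviolet regularization, the Hilbert space factorizes over disjoint parts of an achronal hypersurface, which may contain null pieces.
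\end{stm}

The second assumption is the one made in Sec.~3 of~\cite{Review} and in~\cite{Wall,CTT}. It gives the monotonicity of the relative entropy $S(\rho_A\|\Omega_A)=\Delta K_A-\Delta S_A$. It also gives weak monotonicity,
\begin{equation}\label{WM}
 S(\rho_{AX})+S(\rho_{XB})\geqslant S(\rho_A)+S(\rho_B)\,.
\end{equation}

In Minkowski spacetime we write $\d s^2=-\d x^+\d x^-+\d\by^2$ and denote the vacuum by $\Omega$. A continuous function $c(\by)$ defines a cut $x^+=c(\by)$ of the plane $x^-=0$. Let $R(c)\subset\{x^-<0\}$ be the region whose future horizon is $\{x^-=0,\ x^+>c\}$, and let $L(c)$ be its causal complement. We quote the following from~\cite{CTT}.

\begin{stm}{Formula 2.2.3 (Null cuts of the Minkowski vacuum)}
The vacuum-subtracted modular energies are
\begin{align}
 \Delta K_{R(c)}&=2\pi\int\d^{d-2}\by\int_c^\infty\d x^+\,(x^+-c)\,\langle T_{++}\rangle\,,\nonumber\\
 \Delta K_{L(c)}&=2\pi\int\d^{d-2}\by\int_{-\infty}^c\d x^+\,(c-x^+)\,\langle T_{++}\rangle\,.\label{K}
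\end{align}
The vacuum entropy $s(c):=S(\Omega_{R(c)})=S(\Omega_{L(c)})$ has the Markov property
\begin{equation}\label{Markov}
 s(c_1)+s(c_2)=s(\min\{c_1,c_2\})+s(\max\{c_1,c_2\})\,.
\end{equation}
\end{stm}

We use these formulas only for the theory on empty Minkowski spacetime. We need no vacuum state on $M$.

\section{Energy conditions and weak monotonicity}\label{sec:3}

\subsection{A local form of the ANEC}

Let $\gamma$ be the line $x^-=0$, $\by=0$ of Minkowski spacetime. For $a,b>0$ take the points $z_0=(-b,-a,0)$ and $z_1=(b,a,0)$, in the coordinates $(x^+,x^-,\by)$. Define
\begin{equation}\label{O}
 \mathcal O_{a,b}:=\left[I^+(z_0)\cup I^+(\gamma)\right]\cap\left[I^-(z_1)\cup I^-(\gamma)\right].
\end{equation}
As the intersection of a future set and a past set, $\mathcal O_{a,b}$ is causally convex. Since $I^+(\gamma)\cap I^-(\gamma)=\emptyset$, it is the union of three regions,
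\begin{equation}\label{three}
 W_+=I^+(z_0)\cap I^-(\gamma)\,,\qquad W_-=I^+(\gamma)\cap I^-(z_1)\,,\qquad D=I^+(z_0)\cap I^-(z_1)\,.
\end{equation}
Explicitly, $W_+=R(|\by|^2/a-b)$ and $W_-=L(b-|\by|^2/a)$. For small $a$ the region is thin:
\begin{equation}\label{thin}
 \mathcal O_{a,b}\subset\left\{|x^-|\leqslant a\,,\ |\by|^2\leqslant a\,(b+|x^+|)\right\}.
\end{equation}
Its closure contains the generators of the plane $x^-=0$ with $|\by|<r$, for any $r^2<ab$. On these generators we set
\begin{equation}
 \mathcal E(\by):=\int_{-\infty}^\infty\d x^+\,\langle T_{++}(x^+,0,\by)\rangle\,.
\end{equation}

\begin{stm}{Proposition 3.1.1 (Local ANEC)}
Let $\mathcal O_{a,b}$ be embedded isometrically in $M$ as a causally convex region free of defects. Let $\rho$ be a state on $M$ for which $\langle T_{++}\rangle$ is continuous up to the generators $|\by|<r$, and $\mathcal E(\by)$ converges absolutely and uniformly there. Then $\mathcal E(0)\geqslant0$.
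\end{stm}
\begin{itemize}
\item For a CFT the embedding need only be conformal. Then $T_{++}$ is taken in the flat frame.
\item Nothing is assumed about $M$ outside $\mathcal O_{a,b}$. In particular, $\rho$ need not extend to a state on Minkowski spacetime.
\end{itemize}

To prove this, put $c(\by)=\max\{0,|\by|^2/a-b\}$. Let $f(\by)$ be smooth and supported in $|\by|<r$, with $0\leqslant f\leqslant b-r^2/a$. Consider the regions
\begin{equation}
 A_0=R(c)\,,\qquad A_1=R(c+f)\,,\qquad B_0=L(-c)\,,\qquad B_1=L(-c+f)\,.
\end{equation}
They satisfy $A_1\subset A_0\subset W_+$ and $B_0\subset B_1\subset W_-$. Each is causally convex in $M$ and isometric to a Minkowski region. Each therefore carries both the restriction of $\rho$ and the restriction of $\Omega$.

Since $c=0$ on the support of $f$, \eqref{K} gives
\begin{align}
 \Delta K_{A_0}-\Delta K_{A_1}&=2\pi\int\d^{d-2}\by\left[\int_0^f\d x^+\,x^+\langle T_{++}\rangle+f\int_f^\infty\d x^+\langle T_{++}\rangle\right],\\
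 \Delta K_{B_1}-\Delta K_{B_0}&=2\pi\int\d^{d-2}\by\left[f\int_{-\infty}^0\d x^+\langle T_{++}\rangle+\int_0^f\d x^+\,(f-x^+)\langle T_{++}\rangle\right].
\end{align}
We add these and substitute $\Delta K=S(\rho\|\Omega)+\Delta S$ for each region. The result is
\begin{align}
 2\pi\int\d^{d-2}\by\,f\,\mathcal E
 ={}&\left[S(\rho_{A_0}\|\Omega_{A_0})-S(\rho_{A_1}\|\Omega_{A_1})\right]\nonumber\\
 &+\left[S(\rho_{B_1}\|\Omega_{B_1})-S(\rho_{B_0}\|\Omega_{B_0})\right]+w(\rho)-w(\Omega)\,,\label{sumrule}
\end{align}
where
\begin{equation}
 w(\rho):=S(\rho_{A_0})+S(\rho_{B_1})-S(\rho_{A_1})-S(\rho_{B_0})\,.
\end{equation}
The two brackets are non-negative by the monotonicity of relative entropy.

Next consider the null strip $X=\{x^-=0,\ 0<x^+<f(\by)\}$. Let $\Sigma_A$ and $\Sigma_B$ be Cauchy surfaces of $A_1$ and $B_0$. Then $\Sigma_A\cup X$ determines $A_0$, and $X\cup\Sigma_B$ determines $B_1$. The union $\Sigma_B\cup X\cup\Sigma_A$ is achronal in Minkowski spacetime. It is also achronal in $M$, because $\mathcal O_{a,b}$ is causally convex there. Hence \eqref{WM} applies, and $w(\rho)\geqslant0$. Every piece of an entangling surface enters $w$ once with each sign, so local divergences and local boundary terms cancel.

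Finally, apply \eqref{Markov} with $c_1=c$ and $c_2=-c+f$. Their minimum is $-c$ and their maximum is $c+f$, so $w(\Omega)=0$. The left-hand side of \eqref{sumrule} is therefore non-negative for every allowed $f$. Since $\mathcal E$ is continuous, $\mathcal E(0)\geqslant0$. \qed

\subsection{ANEC in the presence of defects}

Consider a theory on Minkowski spacetime that is modified on a closed set $\mathcal D$ by defects, boundaries or external sources. These may have any shape and motion, and need not be conformal.

\begin{stm}{Theorem 3.2.1 (ANEC with defects)}
Suppose that the Euclidean distance from $\gamma(x^+)$ to $\mathcal D$ is at least $\delta\,(1+|x^+|)^{1/2}$ for some $\delta>0$. Then $\int_\gamma\d x^+\langle T_{++}\rangle\geqslant0$ in every state for which this integral converges absolutely and uniformly on the nearby generators of $x^-=0$.
\end{stm}
\begin{itemize}
\item The condition holds for any ray that misses a static Casimir apparatus of bounded size. It also holds for a ray passing through a hole in a static plate.
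\item The set $\mathcal D$ may contain curvature, provided $\mathcal O_{a,b}$ remains causally convex for some small $a$. This gives an interacting counterpart of the free-field theorem of~\cite{FOP}. That theorem needs only a tube of constant width, whereas ours must widen as $|x^+|^{1/2}$.
\end{itemize}

By \eqref{thin}, the closure of $\mathcal O_{a,1}$ misses $\mathcal D$ for small $a$. Defects and boundaries create no new causal curves, so this region is causally convex in $M$. Proposition 3.1.1 then applies. \qed

\subsection{Conformally flat neighborhoods}

Suppose now that the theory is a CFT and that locally $\d s^2=e^{2\varphi}\d s^2_{\rm flat}$. Then
\begin{equation}\label{Weyl}
 \langle T_{\mu\nu}\rangle=e^{(2-d)\varphi}\langle T_{\mu\nu}\rangle_{\rm flat}+t_{\mu\nu}\,.
\end{equation}
Here $t_{\mu\nu}$ is the stress tensor of the conformal vacuum. It vanishes for odd $d$, and for even $d$ it is a local curvature tensor fixed by the anomaly~\cite{BC,HH}.

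\begin{stm}{Theorem 3.3.1 (CANEC with a conformally flat neighborhood)}
Let $\gamma$ be an achronal null geodesic with conjugate endpoints. Suppose that some neighborhood of $\gamma$ is conformally flat and free of defects. Then every CFT satisfies \eqref{CANEC} in every state, with
\begin{equation}
 C=\int_{\lambda_-}^{\lambda_+}\d\lambda\,\eta^d\,t_{\mu\nu}k^\mu k^\nu\,.
\end{equation}
\end{stm}
\begin{itemize}
\item The neighborhood may be arbitrarily thin, and the rest of $M$ is arbitrary.
\item For $d=4$, in the scheme with $\langle T^\mu{}_\mu\rangle=(cW^2-aE_4)/16\pi^2$,
\begin{equation}
 C=\frac{a}{8\pi^2}\int_{\lambda_-}^{\lambda_+}\d\lambda\,\eta^4\left(\frac23RR_{\mu\nu}-R_{\mu\sigma}R^\sigma{}_\nu\right)k^\mu k^\nu\,,
\end{equation}
where $a$ now denotes the central charge.
\item The bound is attained by the conformal vacuum whenever $M$ is conformal to the static Einstein universe.
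\end{itemize}

For the proof, take a simply connected neighborhood $U$ of $\gamma$. If $U$ is thin enough, its developing map embeds it conformally in the static Einstein universe. Conjugate points are conformally invariant, so the image of $\gamma$ runs from a point to its first antipode. We choose a Minkowski patch in which $\gamma\setminus\{p,q\}$ is the line $x^-=0$, $\by=0$, with $p$ and $q$ at null infinity.

Define $\mathcal O_{a,b}\subset M$ by \eqref{O}, using the causal relations of $M$. Here $I^+(\gamma)=I^+(p)$ and $I^-(\gamma)=I^-(q)$. This region is causally convex, and by \eqref{achronal} it is again the union of the three diamonds \eqref{three}. As $a\to0$ the points $z_0$ and $z_1$ tend to interior points of $\gamma$. By Lemma 2.1.1, for small $a$ the three diamonds lie in $U$, whether they are computed in $M$ or in the Einstein universe. The two computations therefore agree, and $\mathcal O_{a,b}$ is conformally isometric to its Minkowski model.

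Along a generator of $x^-=0$ we have $\d\lambda=e^{2\varphi}\d x^+$, $k=e^{-2\varphi}\partial_+$ and $\eta=e^\varphi$. Thus \eqref{Weyl} gives
\begin{equation}
 \mathcal E(\by)=\int\d\lambda\,\eta^d\left(\langle T_{\mu\nu}\rangle-t_{\mu\nu}\right)k^\mu k^\nu\,.
\end{equation}
For small $\by$ this is the integral of a smooth function over a compact segment in $U$, so it converges uniformly. Proposition 3.1.1 gives $\mathcal E(0)\geqslant0$. \qed

\section{Energy conditions in three-dimensional curved spacetime}\label{sec:4}

In this section $d=3$, the theory is a CFT, and $\gamma$ is an achronal null geodesic with conjugate endpoints. The metric is otherwise arbitrary.

\subsection{The Penrose limit}\label{sec:41}

We introduce null Fermi coordinates $(u,v,x)$ around $\gamma$, with $u=\lambda$ and $\gamma=\{v=x=0\}$. For a metric $G$ defined near $\gamma$ we set
\begin{equation}
 \Phi_\ve(u,v,x)=(u,\ve^2v,\ve x)\,,\qquad G_\ve:=\ve^{-2}\,\Phi_\ve^*G\,.
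\end{equation}
The expansion of $g_\ve$ is given in Eq.~(1.5) of~\cite{BFW}. In three dimensions $R_{uxux}=R_{uu}$ and $R_{uxuv}=R_{ux}$ on $\gamma$, and the expansion becomes
\begin{align}
 g_\ve&=g_0+\ve\,H\,\d u^2+O(\ve^2)\,,\qquad g_0=-2\,\d u\,\d v+\d x^2-R_{uu}\,x^2\,\d u^2\,,\label{Penrose}\\
 H&=-\tfrac13\nabla_xR_{uu}\,x^3-2R_{ux}\,xv\,.\label{H}
\end{align}
All curvatures are evaluated on $\gamma$. Error terms are uniform, with all derivatives, on compact sets of the rescaled coordinates.

The plane wave $g_0$ is conformally flat. Indeed, let $\zeta$ be a positive solution of the Jacobi equation $\zeta''=-R_{uu}\zeta$ on an interval. The substitution
\begin{equation}\label{flat}
 x=\zeta y\,,\qquad v=V+\tfrac12\zeta\zeta'y^2\,,\qquad \d U=\d u/\zeta^2
\end{equation}
turns $g_0$ into $\zeta^2(-2\,\d U\d V+\d y^2)$. Thus every slab $u'\leqslant u\leqslant u''$ free of conjugate points has a conformal vacuum.

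By Weyl covariance, a state on $(M,g)$ defines a state for each $g_\ve$. On $\gamma$, the rescaling multiplies $\langle T_{uu}\rangle$ by $\ve$. It has the same effect on the component $C_{uu}$ of the Cotton--York tensor. We need the following property of the rescaled states.

\begin{stm}{Assumption 4.1.1 (Light-cone regularity)}
Let $g_\ve$ be changed in finitely many steps, by perturbations $\ve h^{(i)}+O(\ve^2)$ with fixed compact supports. At each step the state is held fixed either in the past or in the future of the support. Suppose that each support, together with the part of $\gamma$ that it influences, lies in a slab free of conjugate points. Then, uniformly on $\gamma$, $\langle T_{uu}\rangle$ changes by
\begin{equation}
 \ve\sum_i\delta_{h^{(i)}}\langle T_{uu}\rangle_0+o(\ve)\,,
\end{equation}
where $\delta_h\langle T_{uu}\rangle_0$ is the retarded or advanced linear response of the conformal vacuum of $g_0$.
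\end{stm}
\begin{itemize}
\item This says that first-order perturbation theory in the metric is valid, and that the $\langle TT\rangle$ correlator entering it tends to its vacuum value. The rescaling is a light-cone limit, in which an operator of twist $\tau$ is suppressed by $\ve^\tau$. Unitarity gives $\tau\geqslant1/2$ for every operator other than the identity.
\item For the free scalar the assumption reflects the Hadamard condition. The Hadamard parametrix depends smoothly on the metric and is covariant under the rescaling. The regular remainder $W$ of the two-point function is rescaled to $\ve\,\Phi_\ve^*W=O(\ve)$.
\item No correlator between conjugate points is involved, so nothing is assumed about the Regge limit.
\end{itemize}

\begin{stm}{Theorem 4.1.2 (CANEC in three dimensions)}
Consider a three-dimensional CFT obeying Assumptions 2.2.1, 2.2.2 and 4.1.1 on a globally hyperbolic spacetime. On every achronal null geodesic with conjugate endpoints, and in every state,
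\begin{equation}\label{main}
 \int_{\lambda_-}^{\lambda_+}\d\lambda\,\eta^3\,\langle T_{\mu\nu}\rangle k^\mu k^\nu\geqslant0\,.
\end{equation}
\end{stm}
\begin{itemize}
\item The curvature need not be small or obey any energy condition. The theory need not preserve parity.
\item Consider a complete achronal null geodesic with $R_{\mu\nu}k^\mu k^\nu=0$. Suppose that the spacetime and the state extend smoothly, after a Weyl transformation, to a globally hyperbolic spacetime containing its endpoints. Then $\eta=1$ in the original frame, and \eqref{main} is the ordinary ANEC.
\end{itemize}

The proof occupies the next three subsections.

\subsection{Light cones and the Cotton tensor}

For the metric $g_0$, the future light cone of $p$ and the past light cone of $q$ coincide in $\lambda_-<u<\lambda_+$. Both are the hypersurface
\begin{equation}
 N_0:\quad v=F_0(u,x):=\frac{\eta'}{2\eta}\,x^2\,,
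\end{equation}
whose generators are $x=\text{const}\times\eta(u)$. In the rescaled coordinates, the cones $N_p$ and $N_q$ of $g$ are graphs $v=F_p$ and $v=F_q$ over the same range of $u$. Locally $I^+(p)=\{v>F_p\}$ and $I^-(q)=\{v<F_q\}$.

\begin{stm}{Lemma 4.2.1 (Consequences of achronality)}
We have $F_p\geqslant F_q$ and $F_p-F_q=O(\ve^2)$. Moreover,
\begin{equation}\label{Cotton}
 \int_{\lambda_-}^{\lambda_+}\d u\,\eta^3\,C_{uu}=0\,.
\end{equation}
\end{stm}

The inequality is \eqref{achronal}. Taylor expansion in $x$ gives
\begin{equation}
 F_{p,q}=F_0+\ve\,c_{p,q}(u)\,x^3+O(\ve^2)\,.
\end{equation}
Since $F_p-F_q\geqslant0$ for both signs of $x$, we must have $c_p=c_q$.

By \eqref{Penrose}, a graph $v=F$ is null when $2\partial_uF+(\partial_xF)^2=-R_{uu}x^2+\ve H+O(\ve^2)$. We evaluate the term of order $\ve$ on the generator $x=\eta$, $v=\eta\eta'/2$, and find
\begin{equation}
 (\eta^3c_{p,q})'=-\tfrac16\,\eta^3\,\nabla_xR_{uu}-\tfrac12\,\eta^2\eta'R_{ux}\,.
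\end{equation}
The displacement $\eta^3c_p$ vanishes at the tip $p$, and $\eta^3c_q$ vanishes at the tip $q$. Integrating by parts, we obtain
\begin{equation}
 0=\eta^3(c_p-c_q)=-\frac16\int_{\lambda_-}^{\lambda_+}\d u\,\eta^3\left(\nabla_xR_{uu}-\nabla_uR_{ux}\right).
\end{equation}
The bracket is $\pm C_{uu}$, depending on the orientation. \qed

\subsection{Flattening the metric near the ray}

Fix $\lambda_-<u_1<u_2<u_3<u_4<\lambda_+$, and let $\iota$ be the reflection $x\mapsto-x$.

\begin{stm}{Lemma 4.3.1 (Achronal flattening)}
For small $\ve>0$ there is a globally hyperbolic metric $\tilde g$ on $M$ with the following properties.
\begin{enumerate}
\item[(a)] It is conformally flat near $\gamma$. The curve $\gamma$ is a null geodesic of $\tilde g$, with the same affine parameter and the same $\eta$.
\item[(b)] In the rescaled coordinates, $\tilde g_\ve-g_\ve=\ve h+O(\ve^2)$. This difference has fixed compact support, and $\iota^*h=-h$.
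\item[(c)] The geodesic $\gamma$ is achronal for $\tilde g$.
\end{enumerate}
\end{stm}

We first construct a conformally flat metric whose light cones match those of $g$. The metrics $g$ and $g_0$ agree on $\gamma$, so we can define
\begin{equation}
 \psi_p=\exp^g_p\circ\,(\exp^{g_0}_p)^{-1}\,,\qquad \psi_q=\exp^g_q\circ\,(\exp^{g_0}_q)^{-1}\,,
\end{equation}
near $\gamma\setminus\{q\}$ and $\gamma\setminus\{p\}$ respectively. Both maps fix $\gamma$ pointwise. They send the $g_0$-cones of $p$ and $q$, tips included, to $N_p$ and $N_q$. Let $\theta(u)$ be a smooth function with values in $[0,1]$, equal to $0$ near $u\leqslant u_1$ and to $1$ near $u\geqslant u_2$. Using the Fermi coordinates, we set
\begin{equation}
 \psi=(1-\theta)\,\psi_p+\theta\,\psi_q\,,\qquad g^\star=\psi_*g_0\,.
\end{equation}

Conjugating $\psi_{p,q}$ by $\Phi_\ve$ simply replaces $g$ by $g_\ve$. Hence $\Phi_\ve^{-1}\psi\,\Phi_\ve$ is smooth in $\ve$ and equals the identity at $\ve=0$. It follows that $\d\psi$ is triangular with unit diagonal on $\gamma$, so $\psi$ is a diffeomorphism near $\gamma$. It also follows that $g^\star_\ve=g_0+O(\ve)$.

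The cone $N_\star=\psi(N_0)$ is null for $g^\star$. It equals $N_p$ for $u\leqslant u_1$ and $N_q$ for $u\geqslant u_2$. In between it is a graph $v=F_\star$, whose first-order displacement is $[(1-\theta)c_p+\theta c_q]\,x^3$. By Lemma 4.2.1,
\begin{equation}\label{close}
 F_\star-F_p=O(\ve^2)\,.
\end{equation}

We now interpolate between the inverse metrics. In the rescaled coordinates we define
\begin{equation}\label{tilde}
 \tilde g_\ve^{-1}=(1-\chi)\,g_\ve^{-1}+\chi\,(g^\star_\ve)^{-1}-\Lambda\,\ve^2\,\beta\;\xi\otimes\xi\,.
\end{equation}
Here $0\leqslant\chi\leqslant1$ has compact support, is even in $x$, and equals $1$ near $\gamma$. The vector field $\xi$ is timelike for $g_0$. The function $\beta\geqslant0$ has compact support and vanishes near $\gamma$. We will choose $\beta$ and the constant $\Lambda>0$ below. The last term only narrows the light cones.

Near $\gamma$ we have $\tilde g=g^\star$, which gives (a). Since $\Phi_{-\ve}=\Phi_\ve\circ\iota$, the first-order terms of $g_\ve$ and $g^\star_\ve$ are odd under $\iota$. This gives (b). There is a Cauchy temporal function $t$ of $g$ whose gradient is also timelike for $g^\star$ near $\gamma$.\footnote{Start from any Cauchy temporal function $t_0$~\cite{BS}. On $\gamma$ both inverse metrics send $\d v$ to $-\partial_u$, and $\partial_ut_0>0$. Hence $\d t_0+s\,\d v$ is timelike for $g$ for all $s\geqslant0$, and for $g^\star$ when $s$ is large. Take $t=t_0+s\,\phi\,\varrho(v)$ with such an $s$. Here $\phi$ cuts off to a thin neighborhood of $\gamma$, and $\varrho$ has small amplitude, with $\varrho'(0)=1$ and $0\leqslant\varrho'\leqslant1$.} By \eqref{tilde}, $\d t$ is then timelike for $\tilde g$. As $\tilde g-g$ has compact support, $t$ is a Cauchy temporal function for $\tilde g$, and $\tilde g$ is globally hyperbolic.

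It remains to prove (c). Let $\Sigma$ be the level set of $t$ through $\gamma(u_3)$. In the rescaled coordinates it tends to $u=u_3$. A timelike curve can cross a hypersurface with causal conormal in only one direction. We construct one such barrier on each side of $\Sigma$.

To the future of $\Sigma$ we use $N_q$. On the support of the perturbation it is null for both $g$ and $g^\star$, so by \eqref{tilde} its conormal is causal for $\tilde g$. Elsewhere $\tilde g=g$. A past-directed $\tilde g$-timelike curve from $q$ therefore stays in $I^-_g(q)$ until it reaches $\Sigma$.

To the past of $\Sigma$ we use a hypersurface $S$ that equals $N_p$ except in $u_1\leqslant u\leqslant u_4$. There it is the graph of
\begin{equation}
 F_S=F_p+\hat\chi(x)\,(F_\star-F_p)\,,
\end{equation}
where $0\leqslant\hat\chi\leqslant1$ has compact support and equals $1$ near $x=0$. Let $n$ be the conormal of $S$, and let $Q$ be its squared norm computed with the first two terms of \eqref{tilde}. Then $Q$ vanishes in three places:
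\begin{itemize}
\item for $u\leqslant u_1$, where $S=N_p=N_\star$ is null for both metrics;
\item near $\gamma$, where $S=N_\star$ and $\chi=1$;
\item outside the supports of $\chi$ and $\hat\chi$, where $S=N_p$ and the metric is $g$.
\end{itemize}
The rest of $S$ lies in a fixed compact set $\mathcal K$ disjoint from $\gamma$. There $S$ is within $O(\ve^2)$ of both $N_p$ and $N_\star$, by \eqref{close}, so $Q=O(\ve^2)$. We take $\beta=1$ on $\mathcal K$. Since $n$ tends to a null covector of $g_0$, $n(\xi)$ is bounded away from zero on $\mathcal K$. For a large fixed $\Lambda$ we therefore have
\begin{equation}
 \tilde g_\ve^{-1}(n,n)=Q-\Lambda\,\ve^2\beta\,n(\xi)^2\leqslant0\,.
\end{equation}
A future-directed $\tilde g$-timelike curve from $p$ thus stays strictly on the future side of $S$ until it reaches $\Sigma$.

On $\Sigma$ we have $F_\star=F_q$, and so $F_S=(1-\hat\chi)F_p+\hat\chi F_q\geqslant F_q$. Together with \eqref{achronal}, this shows that the future side of $S$ does not meet $I^-_g(q)$ on $\Sigma$. Hence no $\tilde g$-timelike curve joins $p$ to $q$. \qed

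\subsection{The change in the weighted energy}

We now prove Theorem 4.1.2. Write $E[g,\rho]$ for the left-hand side of \eqref{main}.

We pass from $g$ to $\tilde g$ in two steps, through the metric
\begin{equation}
 g_1^{-1}=g^{-1}+\theta(u)\,(\tilde g^{-1}-g^{-1})\,,
\end{equation}
for which $t$ is again a Cauchy temporal function. The first step is supported in $u>u_1$, and we hold the state fixed in its past. The second is supported in $u<u_2$, and we hold the state fixed in its future. This defines a state $\tilde\rho$ on $(M,\tilde g)$. By Lemma 4.3.1 and Theorem 3.3.1,
\begin{equation}\label{positive}
 E[\tilde g,\tilde\rho]\geqslant0\qquad\text{for every small }\ve\,.
\end{equation}

The first step influences only the part of $\gamma$ after $u_1$, and the second only the part before $u_2$. If $\chi$ extends only slightly beyond $p$ and $q$, each step takes place in a slab free of conjugate points. Assumption 4.1.1 therefore applies, with $h^{(1)}=\theta h$ and $h^{(2)}=(1-\theta)h$. Undoing the rescaling divides $\langle T_{uu}\rangle$ by $\ve$, so
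\begin{equation}\label{difference}
 E[\tilde g,\tilde\rho]-E[g,\rho]=\int_{\lambda_-}^{\lambda_+}\d u\,\eta^3\sum_{i=1}^2\delta_{h^{(i)}}\langle T_{uu}\rangle_0+o(1)\,.
\end{equation}

In a three-dimensional CFT the vacuum correlator $\langle TT\rangle$ preserves parity at separated points. Its only parity-odd part is the gravitational Chern--Simons contact term~\cite{Closset}. The linear response is therefore the sum of a part that commutes with reflections and a local term $\kappa\,\delta_hC_{\mu\nu}$, where $\kappa$ is a constant. The map \eqref{flat} commutes with $\iota$, so the same is true on the plane wave.

Both $h^{(i)}$ are odd under $\iota$. The first part of the response of $T_{uu}$ is thus odd in $x$, and it vanishes on $\gamma$. The local terms add up to $\kappa\,\delta_hC_{uu}$. Near $\gamma$, the perturbation $h$ is the first-order term of $g^\star_\ve-g_\ve$, and $g^\star$ has no Cotton tensor. Hence $\delta_hC_{uu}=-C_{uu}[g]$ on $\gamma$, and \eqref{difference} becomes
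\begin{equation}
 E[\tilde g,\tilde\rho]-E[g,\rho]=-\kappa\int_{\lambda_-}^{\lambda_+}\d u\,\eta^3\,C_{uu}+o(1)=o(1)\,,
\end{equation}
by \eqref{Cotton}. Letting $\ve\to0$ in \eqref{positive} gives $E[g,\rho]\geqslant0$. \qed

\section{Energy conditions in higher dimensions}\label{sec:5}

\subsection{Absence of a local bound}

The argument of Sec.~\ref{sec:4} works because the stress tensor enters at order $\ve^{d-2}=\ve$, ahead of all parity-even corrections to the geometry. For $d\geqslant4$ this ordering is lost, and the conclusion fails as well. The only input below is metric perturbation theory about the Minkowski vacuum.

\begin{stm}{Proposition 5.1.1 (No local bound for $d\geqslant4$)}
Let $d\geqslant4$. There is a family of metrics $g_L$, flat outside a compact set, which all have the same germ along a complete achronal null geodesic $\gamma$ with $\eta=1$. In any unitary CFT, the state that is initially the vacuum satisfies
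\begin{equation}
 \int_\gamma\d x^+\,\langle T_{++}\rangle\to-\infty\qquad(L\to0)\,.
\end{equation}
\end{stm}
\begin{itemize}
\item After conformal compactification, $\gamma$ is an achronal segment with conjugate endpoints. Hence \eqref{CANEC} cannot hold on all such segments with a $C$ built from the curvature and its derivatives along $\gamma$.
\item In $d=4$ the mechanism is the scale anomaly found by Visser~\cite{Visser}. For $d>4$ the divergence is a power, and it occurs in odd dimensions too.
\end{itemize}

Consider the metrics
\begin{equation}
 \d s^2=-\d x^+\d x^-+\d\by^2+P\,(\d x^+)^2\,,\qquad P=\phi(x^+)\,\chi(|x^-|/L^2)\,\chi(|\by|/L)\,|\by|^4\,.
\end{equation}
Here $\phi\geqslant0$ has compact support and unit integral, and $0\leqslant\chi\leqslant1$ is a cutoff equal to $1$ near zero. Since $P\geqslant0$, every causal curve of $g_L$ is causal for the flat metric. The line $x^-=0$, $\by=0$ is therefore achronal. Since $P=O(|\by|^4)$, it is an affinely parametrized geodesic with constant Jacobi fields. The germ of $g_L$ along it does not depend on $L$.

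Integration over $x^+$ sets $p_+=0$ in the linear response. The momentum is then spacelike, with $p^2=\bm p_\perp^2$, so the retarded correlator equals the Euclidean one. At $p_+=0$ the transverse traceless projector maps $h_{\mu\nu}$ to $h_{++}$. We insert $\langle T_{\mu\nu}T_{\rho\sigma}\rangle=C_T\,\mathcal I_{\mu\nu,\rho\sigma}/x^{2d}$~\cite{OP} into $\delta\langle T_{\mu\nu}\rangle=\frac12\int\langle T_{\mu\nu}T_{\rho\sigma}\rangle h^{\rho\sigma}$. On null polarizations in the longitudinal plane, $\mathcal I$ reduces to $|\by|^4/x^4$. Integrating over this plane gives
\begin{equation}
 \int\d^2\ell\,\frac{|\by|^4}{(\ell^2+|\by|^2)^{d+2}}=\frac{\pi}{d+1}\,\frac1{|\by|^{2d-2}}\,.
\end{equation}
To first order in $P$ we thus obtain
\begin{equation}\label{response}
 \int_\gamma\d x^+\langle T_{++}\rangle=\frac{\pi C_T}{2(d+1)}\ {\rm f.p.}\!\int\frac{\d^{d-2}\by}{|\by|^{2d-2}}\int\d x^+\,P(x^+,0,\by)\,,
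\end{equation}
where f.p.\ denotes the finite part. For even $d$ there is also a contact term with $d$ transverse derivatives, which vanishes on $P$ unless $d=4$.

For $d>4$, the radial integral in \eqref{response} is
\begin{equation}
 {\rm f.p.}\!\int_0^\infty\d r\,r^{3-d}\chi(r/L)=-L^{4-d}\int_0^\infty\d r\,r^{3-d}\,[1-\chi(r)]<0\,.
\end{equation}
For $d=4$ it is $\log(\mu L)+\text{const}$, where $\mu$ is the renormalization scale. In both cases it tends to $-\infty$, and $C_T>0$ by unitarity.

To control the higher orders, rescale $\by\to L\by$ and $x^-\to L^2x^-$. The metric becomes $L^2$ times a perturbation of flat space with fixed profile and amplitude $L^2$. The Weyl rescaling multiplies $\langle T_{++}\rangle$ by $L^{2-d}$, up to an anomalous term linear in $\log L$. The corrections to \eqref{response} are therefore $O(L^{6-d}\log L)$, which is subleading. \qed

\medskip
Equation \eqref{response} also gives a check on the earlier sections. The inner integral is the time delay of the neighboring ray at $\by$. If the delay is non-negative and vanishes near $\gamma$, the energy is non-negative, in agreement with Theorem 3.3.1. In $d=3$ a delay of order $y^4$ needs no subtraction, so the energy is again non-negative, in agreement with Theorem 4.1.2. Reversing the sign of $P$ in $d=3$ makes $\gamma$ chronal and the energy negative. Achronality therefore cannot be dropped.

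\section{Summary and discussions}\label{sec:6}

In Sec.~\ref{sec:3} we localized the entropic derivation of the ANEC to a thin region around the ray. The two halves of the ray need only their own flat reference states. Achronality makes the two halves independent subsystems, and weak monotonicity combines them. This gave the ANEC away from general defects, and the CANEC for every CFT when the ray has a conformally flat neighborhood.

In Sec.~\ref{sec:4} we removed the condition on the curvature in three dimensions. There the Penrose limit is always conformally flat, and its first correction is odd under reflection. Achronality forces the one remaining term, the weighted integral of the Cotton tensor, to vanish. Under the stated assumptions, the inequality of~\cite{IIM1} thus holds for every three-dimensional CFT on every globally hyperbolic spacetime. In Sec.~\ref{sec:5} we showed that no such general statement is possible for $d\geqslant4$.

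Several questions remain open. Our derivation uses regularized entropies, and we have not given an operator-algebraic version of \eqref{sumrule}. Assumption 4.1.1 has not been derived from the axioms of an interacting theory. For $d\geqslant4$, a bound may still hold on rays whose neighbors refocus exactly. The holographic examples of~\cite{IIM1,IIM2} in $d=4,5$ are of this type, and we cover them only when they are conformally flat near the ray. We have also not treated rays that meet a defect. Finally, all the backgrounds here are fixed, so the self-consistent achronal ANEC~\cite{GO} lies beyond these results.

\end{document}
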